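\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FOCAL}{\texttt{FOCAL}}
\newcommand{\DAGGER}{\texttt{DAGGER}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Child}{\mathrm{Child}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nulls}{\mathcal{H}^0}
\newcommand{\fdr}{\mathrm{FDR}}

\title{\FOCAL: outer-node FDR control with no factor for depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When hypotheses are tested at several resolutions, usually only the finest rejections, or outer nodes, are reported. Existing frequentist guarantees for the false discovery rate (FDR) of these nodes pay for every resolution examined. We show that top-down testing removes this cost. On a forest with $L$ leaves and $R$ outer nodes, our algorithm \FOCAL{} holds a leaf to the level $\alpha R/L$. It holds a group of $\ell$ leaves to a level of at least $\varphi(\alpha R\ell/L)$, for an explicit function $\varphi(x)=x-x^2/2-O(x^3)$. For $\alpha\le 1/5$, it controls the outer-node FDR in finite samples if disjoint branches are independent, whatever the dependence between nested tests. It makes every rejection that Meinshausen's familywise procedure makes, and it is the Benjamini-Hochberg procedure when there are no edges. A second form of \FOCAL{} applies to any directed acyclic graph, with positively or arbitrarily dependent $p$-values or with e-values. We prove that the tests on ancestors cannot be dropped and that $\varphi$ is optimal to second order. In a Gaussian model with unknown signal scale, \FOCAL{} outperforms every fixed weighting of Focused BH by an unbounded factor.
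\end{abstract}

\section{Introduction}

Many multiple testing problems come with a choice of resolution. A genetic association may be attributed to a large region, to a block of correlated variants or to one variant, and the finest statement that the data support varies from signal to signal. The hypotheses then form a tree or a directed acyclic graph (DAG). The findings are the \emph{outer nodes}: rejected nodes with no rejected descendant. In this paper, we study what it costs to let the data choose the resolution while the false discovery rate (FDR) of the outer nodes is controlled.

For the familywise error rate (FWER), the answer is due to \citet{meinshausen}. A node covering $\ell_a$ of the $L$ leaves of a tree may be tested at level $\alpha\ell_a/L$, once its ancestors have been rejected. This is the Bonferroni level of an analyst who had committed to groups of size $\ell_a$ in advance. If that analyst used the procedure of \citet{BH}, abbreviated BH, and made $R$ discoveries, the level would be $\alpha R\ell_a/L$. An FDR counterpart of Meinshausen's result should therefore meet two conditions:
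\begin{itemize}
\item[(C1).] The FDR of the outer nodes is at most $\alpha$ in finite samples.
\item[(C2).] A reported node is held to its single-resolution level $\min\{1,\alpha R\ell_a/L\}$, up to a factor that does not depend on the graph.
\end{itemize}
Under arbitrary dependence, the benchmark in (C2) becomes the level of \citet{BY}, abbreviated BY.

To our knowledge, no earlier method meets both conditions. \citet{yekutieli} introduced the outer-node FDR. His bound carries a factor proportional to the depth $D$, and it assumes that parents are independent of their children. Focused BH \citep{focused} allows positive dependence on trees, but tests all $N$ nodes at level $\alpha R/N$. Its authors point out that this can be conservative, and they propose a permutation correction for which they have no FDR guarantee. The eLP method of \citet{kelp} handles arbitrary dependence through e-values. It also divides by $N$, a limitation that its authors note. Weights can be added, including data-driven ones \citep{wfbh}. However, fixed weights that sum to one leave at most $1/D$ of the budget for some resolution.

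Most recently, \citet{shred,hyper} approached the extension of Meinshausen's method by discounting large groups in the error rate and using one cut-off for all nodes. With undiscounted counts, their guarantee under positive dependence again gives the level $\alpha R/N$.

We present an algorithm, \FOCAL{} (Finest Outer nodes Counted Against Leaves), that meets (C1) and (C2). It addresses two situations:
\begin{itemize}
\item[(M1).] The leaves carry independent data, and each group is tested by any valid test on the data beneath it. Nested $p$-values are then dependent, in a way that need not be positive.
\item[(M2).] Even disjoint groups are dependent, as in regression with correlated predictors, or the groups overlap and form a DAG.
\end{itemize}

Our starting point is the analysis of \DAGGER{} by \citet{dagger}, which extends that of \citet{lynchguo} from trees to DAGs. It passes counts up the graph by water-filling, and it charges all errors below a null node to that node. \DAGGER{} controls the FDR of all rejected nodes, ancestors included, which gives no control over the outer ones. It also charges each null node for the largest number of rejections that could follow. For outer nodes, such a charge would give a level of order $\alpha(R+\ell_a)/L$, well short of (C2). We keep the charging scheme, but charge for the discoveries actually made. Under (M2), an ancestor must show more evidence when more discoveries lie below it. Under (M1), even this is unnecessary, because a null subtree of any depth produces no more outer nodes, in the increasing convex order, than tests of its leaves alone.

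Several other lines of work are related. The water-filling weights go back to \citet{lynch} and \citet{meijer}, and \citet{inheritance} sharpen Meinshausen's method for the FWER. \citet{treebh} control error rates level by level, and \citet{blip} control a Bayesian FDR at adaptive resolution. The algorithm of \citet{hat} resembles ours in form, but it concerns false splits of a tree, and its levels carry degree and harmonic factors. The e-closure principle \citep{eclosure} can represent every FDR procedure, including ours, but it does not by itself supply the levels.

\section{Problem setup and notation}

Each of the $N$ nodes of a DAG carries a hypothesis and a $p$-value $P_a$. We write $\Par(a)$ and $\Child(a)$ for the parents and children of $a$, and $\Sub(a)$ for $a$ together with its descendants. Roots have depth one. In a forest, no node has more than one parent. Let $\mathcal{L}$ be the set of leaves, $L=|\mathcal{L}|$, and let $\nulls$ be the set of true nulls, of which $L_0$ are leaves. We assume that every child of a null node is null, as for intersection hypotheses. We also assume that $\Pr(P_a\le t)\le t$ for all $a\in\nulls$ and $t\ge0$.

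\subsection{Discoveries, effective counts and goal}

A set of nodes is \emph{non-redundant} if none of its members descends from another. A procedure reports a non-redundant set $\cO$ of discoveries, and the ancestors of these nodes count as rejected but are not reported. With $R=|\cO|$, $V=|\cO\cap\nulls|$ and $0/0=0$, the goal is
\[
\fdr=\E[V/R]\le\alpha .
\]

For any set $U$ of nodes, water-filling defines an effective count at each node, from the leaves upward:
\begin{equation}\label{eq:fill}
|U|_a=\One{a\in U}+\sum_{b\in\Child(a)}\frac{|U|_b}{|\Par(b)|}.
\end{equation}
Sum \eqref{eq:fill} over all $a$. Each non-root appears on the right with total coefficient one, so
\begin{equation}\label{eq:conserve}
\sum_{a\text{ a root}}|U|_a=|U|.
\end{equation}
We use four such counts:
\[
\ell_a=|\mathcal{L}|_a,\qquad \ell^0_a=|\mathcal{L}\cap\nulls|_a,\qquad R_a=|\cO|_a,\qquad V_a=|\cO\cap\nulls|_a .
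\]
On a forest they are ordinary counts within $\Sub(a)$. In general, $R_a>0$ exactly when $\Sub(a)$ contains a discovery, and $R_a=1$ when $a$ is itself reported.

\subsection{Independent branches}

In a forest, let $\Out(a)$ be the set of nodes that are neither in $\Sub(a)$ nor ancestors of $a$.

\begin{definition}[independent branches]
The $p$-values have independent branches if, for each null $a$, the vectors $(P_b)_{b\in\Sub(a)}$ and $(P_b)_{b\in\Out(a)}$ are independent.
\end{definition}

Nothing is assumed about how a node depends on its ancestors. The condition always holds under (M1), whether groups are tested by sums, $\chi^2$ statistics, scan statistics or a combination rule such as Fisher's.

\subsection{Positive dependence}

Monotonicity of sets and functions is understood coordinatewise.

\begin{definition}[positive dependence]
A vector $P$ is positively dependent on $P_a$ if $\Pr(P\in\mathcal{D}\mid P_a\le t)$ is nondecreasing in $t$ for every nondecreasing set $\mathcal{D}$. It is positively dependent if this holds for every null $a$.
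\end{definition}

This is the form of the condition of \citet{BY} used by \citet{BR} and \citet{pfilter}. One-sided tests of nonnegatively correlated Gaussian statistics satisfy it.

\subsection{Arbitrary dependence, reshaping and e-values}

Following \citet{BR}, a reshaping function has the form $\beta(u)=\int_{(0,u]}x\,d\nu(x)$ for a probability measure $\nu$ on $(0,\infty)$. The BY procedure for $K$ hypotheses corresponds to
\begin{equation}\label{eq:by}
\beta(u)=\min\{\lfloor u\rfloor,K\}\Big/\sum_{k=1}^K k^{-1}.
\end{equation}
An e-value is a statistic $e_a\ge0$ with $\E[e_a]\le1$ when $a$ is null. The analogue of BH for e-values is the e-BH procedure \citep{ebh}.

\section{An algorithm for forests and general DAGs}\label{sec:alg}

We treat four settings:
\begin{itemize}
\item[(D1).] Forests: the $p$-values have independent branches.
\item[(D2).] All DAGs: the $p$-values are positively dependent. Alternatively, the leaf $p$-values are positively dependent, and every other node uses the Simes $p$-value of the leaves below it.
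\item[(D3).] All DAGs: the $p$-values are arbitrarily dependent.
\item[(D4).] All DAGs: the nodes carry arbitrarily dependent e-values.
\end{itemize}
The sequential form of \FOCAL{} handles (D1), and the certified form handles the rest.

\subsection{The sequential \FOCAL{} algorithm}

Let $\alpha\le1/5$ and $x_0=1/(2\sqrt e)\approx0.303$. Define
\begin{equation}\label{eq:phi}
\varphi(x)=x-\sum_{v\ge2}\frac{(v-1)^{v-1}}{v!}\,x^v\quad(0\le x\le x_0),
\qquad \varphi(x)=\varphi(x_0)\quad(x>x_0).
\end{equation}
For instance, $\varphi(0.05)\approx0.0487$, $\varphi(0.1)\approx0.0942$ and $\varphi(x_0)\approx0.213$. For $r=1,\dots,L$, the threshold of node $a$ is
\begin{equation}\label{eq:tau}
\tau_a(r)=\begin{cases}\alpha r\ell_a/L & \text{if $a$ is a leaf or $r=1$},\\
\varphi(\alpha r\ell_a/L)&\text{otherwise}.\end{cases}
\end{equation}
It is nondecreasing in $r$ by Lemma~\ref{lem:phi} in the appendix. Put $S(0)=\varnothing$ and
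\[
S(r)=\{a: P_b\le\tau_b(r)\text{ for $b=a$ and for every ancestor $b$ of $a$}\}.
\]

Call a set $A$ \emph{closed} if it contains the parents of its members, and let $o(A)$ be its number of outer nodes. On a forest, $o$ is nondecreasing over closed sets. Indeed, the outer nodes of $A$ have disjoint subtrees, and each subtree contains an outer node of any larger closed set. Let $A^+$ consist of $A$, the roots, and the children of members of $A$. One round of the algorithm is a step-up test on $A^+$ in which only outer nodes are counted:
\begin{equation}\label{eq:round}
\rho(A)=\max\{0\le r\le L: o(S(r)\cap A^+)\ge r\},\qquad \Psi(A)=S(\rho(A))\cap A^+ .
\end{equation}
Sequential \FOCAL{} starts from $A_0=\varnothing$, computes $A_k=\Psi(A_{k-1})$ until nothing changes, and reports the outer nodes of the final set $A_\infty$. A $p$-value is needed only after the node's parent has been rejected. Appendix~\ref{app:example} works through an example.

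Both $\rho$ and $\Psi$ are nondecreasing in $A$, so the sets $A_k$ increase and settle within $N$ rounds. Moreover,
\begin{equation}\label{eq:facts}
o(\Psi(A))=\rho(A),\qquad R=\rho(A_\infty),\qquad A_\infty=S(R).
\end{equation}
The first identity holds because a larger value of $o(\Psi(A))$ would itself be feasible in \eqref{eq:round}. The second follows from the first. The third follows from $A_\infty=S(R)\cap A_\infty^+$ by induction on depth. Three consequences are worth noting:
\begin{itemize}
\item If there are no edges, the first round is BH, and later rounds add nothing.
\item The set $S(1)$ is the rejection set of Meinshausen's basic procedure. If it is nonempty, then $R\ge1$ and $A_\infty\supseteq S(1)$. Hence no rejection of that procedure is lost.
\item Leaves are held to exactly the BH level. Any other node whose BH level is at most $0.1$ keeps at least $94\%$ of it, however deep the tree.
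\end{itemize}

\subsection{The certified \FOCAL{} algorithm}

Now let the graph be any DAG and let $\alpha\in(0,1)$. For each node, fix a reshaping function $\beta_a$ and a \emph{profile}, meaning a sequence $\gamma_a(1)\ge\gamma_a(2)\ge\dots\ge0$ with sum at most one. A non-redundant set $\cO$ of size $R$ is \emph{certified} if every node $a$ with $R_a>0$ satisfies
\begin{subequations}\label{eq:cert}
\begin{align}
P_a&\le\alpha\,\frac{\ell_a}{L}\,R\,\gamma_a(\lceil R_a\rceil) &&\text{under (D2)},\label{eq:certP}\\
P_a&\le\alpha\,\frac{\ell_a}{L}\,\beta_a(R/R_a) &&\text{under (D3)},\label{eq:certA}\\
e_a&\ge\frac{L}{\alpha\ell_a}\,\frac{R_a}{R} &&\text{under (D4)}.\label{eq:certE}
\end{align}
\end{subequations}
Certified \FOCAL{} reports a certified set of the largest possible size, with ties broken in any way, for example in favor of finer nodes. The search may be restricted to a fixed class of sets containing $\varnothing$, such as those whose members share no leaves.

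At a leaf we take $\gamma_a(1)=1$. Elsewhere, one choice is $\gamma_a(1)=1-\epsilon$ and $\gamma_a(v)=\epsilon/\{v(v-1)\}$ for $v\ge2$, with $0<\epsilon\le2/3$. For $\beta_a$ we take \eqref{eq:by} with $K=\lceil L/\ell_a\rceil$. A reported node has $R_a=1$. It is therefore held to at least $1-\epsilon$ times the BH level, to the BY level, or to the e-BH threshold for its own resolution. Without edges, the three rules reduce to BH, BY and e-BH.

On a forest, each rule has the form $R_a\le c_a(R)$ for an integer capacity $c_a$. The largest number of discoveries in $\Sub(a)$ that respects the capacities at $r$ is
\[
k_a(r)=\min\Big\{c_a(r),\ \max\Big(1,\sum_{b\in\Child(a)}k_b(r)\Big)\Big\}.
\]
Thus $R$ is the largest $r$ for which the values $k_a(r)$ at the roots sum to at least $r$. Given the capacities, this takes $O(NL)$ operations. On a general DAG the search is combinatorial, as it is for eLP.

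\begin{theorem}\label{thm:main}
The outer-node FDR is at most $\alpha L_0/L$ in each of the following cases.
\begin{itemize}
\item[(a)] (Forests) Sequential \FOCAL{} is run with $\alpha\le1/5$ under (D1).
\item[(b)] (All DAGs) Certified \FOCAL{} is run with \eqref{eq:certP} under (D2).
\item[(c)] (All DAGs) Any set certified by \eqref{eq:certA} is reported under (D3).
\item[(d)] (All DAGs) Any set certified by \eqref{eq:certE} is reported under (D4).
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:main}. All four parts use the water-filling induction of \citet{dagger}, and they differ in how a null node is charged. Parts (b) and (c) then follow from known super-uniformity lemmas, and part (d) is immediate. Part (a) needs more work, since $R$ may depend on $P_a$ in an uncontrolled way through the ancestors and descendants of $a$. We handle the ancestors by leaving out an entire branch, and the descendants by comparison with a binomial count.

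\section{Limits and comparisons}

\FOCAL{} tests the ancestors of each discovery, shrinks the levels of internal nodes slightly, and asks more of ancestors when branches are dependent. We first show that each feature is needed, and then compare \FOCAL{} with Focused BH.

\subsection{Why the thresholds cannot be relaxed}

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{itemize}
\item[(a)] (Ancestors must be tested) Let all leaves of a forest have depth $D$. Suppose that a procedure controls the FDR at level $\alpha$ for independent $p$-values, and makes a discovery whenever $P_a\le c\alpha\ell_a/L$ for some $a$. Then $c\le\log\{1/(1-\alpha)\}/(\alpha D)$.
\item[(b)] (Second-order optimality) Replace $\varphi$ in \eqref{eq:tau} by a nondecreasing $\tilde\varphi:[0,\infty)\to[0,1]$, lowering $\tau_a(1)$ if necessary to keep $\tau_a$ nondecreasing. If $\tilde\varphi(x)>1-e^{-x}$ for some $x>0$, then for every sufficiently small $\alpha$ there is an instance of (D1) with $\fdr>\alpha$.
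\item[(c)] (Profiles must be summable) Let $\gamma\ge0$ satisfy $\gamma(1)\le1$ and $\sum_v\gamma(v)=\infty$, with $v\gamma(v)$ nonincreasing. If $\gamma$ is used at the internal nodes in \eqref{eq:certP}, then the supremum of the FDR over forests and positively dependent $p$-values is one. The same supremum is also one for sequential \FOCAL.
\end{itemize}
\end{theorem}

Since $\varphi(x)=1-e^{-x}-O(x^3)$ as $x\to0$, part (b) shows that no function valid for all small $\alpha$ improves on $\varphi$ in either of its first two terms. Part (a) shows that (C2) is impossible without conditions on other nodes. These conditions have a cost: an isolated signal can be lost at an ancestor where it is diluted, as in Meinshausen's method. Consequently, \FOCAL{} does not reject everything that Focused BH rejects.

\subsection{A case where \FOCAL{} is more powerful than any weighting of Focused BH}

Consider a complete binary tree of depth $D$, with $n_j=2^{j-1}$ nodes at depth $j$. The leaves carry independent Gaussian variables $X_i$ of unit variance. With $\Phi$ the standard Gaussian distribution function, put
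\[
Z_a=\ell_a^{-1/2}\sum_{i\in\mathcal{L}\cap\Sub(a)}X_i,\qquad P_a=1-\Phi(Z_a).
\]
For an unknown scale $d\in\{2,\dots,D\}$, the mean of $X_i$ is $\mu(n_d/L)^{1/2}$ on the left half of the leaves and zero on the right half. Non-null nodes at depth $d$ then have $\E Z_a=\mu$, and the signal fades at finer resolutions. This model satisfies both (D1) and (D2).

Given fixed weights $w_a\ge0$ with $\sum_aw_a\le1$, weighted Focused BH makes $R_w$ discoveries. Here $R_w$ is the largest $r$ such that $\{a:P_a\le\alpha w_ar\}$ contains a non-redundant set of size $r$. The original method has $w_a=1/N$.

\begin{theorem}\label{thm:power}
Fix $\alpha\in(0,1/5]$ and $\epsilon\in(0,1)$. For every sufficiently large $\mu$, there is a $D_0$ such that the following hold for all $D\ge D_0$.
\begin{itemize}
\item[(a)] For every $d$, sequential \FOCAL{} makes at least $n_d/4$ true discoveries with probability at least $1-\epsilon$.
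\item[(b)] For every choice of weights, there is a $d$ for which $R_w<\epsilon n_d$ with probability at least $1-\alpha-\epsilon$.
\end{itemize}
\end{theorem}

An analyst who knew $d$ and tested only at that depth could make at most $n_d/2$ true discoveries. \FOCAL{} obtains at least half as many without knowing $d$, whereas every fixed weighting obtains an arbitrarily small fraction at some scale. Theorems~\ref{thm:limits} and~\ref{thm:power} are proved in Appendix~\ref{app:other}.

\section{Summary}

We have shown that the FDR of the outer nodes can be controlled with levels that involve the number of leaves, and neither the number of nodes nor the depth. With independent branches, the levels are those of BH up to a second-order correction, which is itself necessary. With dependent branches, or on a general DAG, it suffices to ask each ancestor for evidence in line with the number of discoveries below it.

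Several questions remain. We do not know the best function $\varphi$ beyond its second-order term, or whether Theorem~\ref{thm:main}(a) extends to overlapping groups. On a DAG, the count $\ell_a$ can be small when nodes have many parents, so overlap still has a cost even though depth does not. The unused fraction $1-L_0/L$ of the budget might be recovered by inheritance or by estimating the null proportion. Finally, our comparisons are theoretical, and an empirical study would be useful.

\appendix

\section{A worked example of \FOCAL}\label{app:example}

Take $\alpha=0.1$ and a complete binary tree with eight leaves, and name each node by the leaves it covers. The table shows the four rounds in which the rejected set grows. The last column gives the outer nodes after each round.

\begin{center}
\begin{tabular}{|c|l|c|c|l|}
\hline
Round & Newly examined $p$-values & $\rho$ & Their level & Outer nodes\\
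\hline
1 & $P_{1:8}=0.01$ & 1 & $0.1$ & 1:8\\
2 & $P_{1:4}=0.02,\ P_{5:8}=0.08$ & 2 & $0.094$ & 1:4, 5:8\\
3 & $P_{1:2}=0.03,\ P_{3:4}=0.06,$ & 3 & $0.072$ & 1:2, 3:4, 5:8\\
  & $P_{5:6}=0.4,\ P_{7:8}=0.3$ & & & \\
4 & $P_1=0.03,\ P_2=0.5,$ & 3 & $0.0375$ & 1, 3:4, 5:8\\
  & $P_3=0.2,\ P_4=0.15$ & & & \\
\hline
\end{tabular}
\end{center}

\FOCAL{} makes three discoveries at three different resolutions, and it never examines leaves 5 to 8. Meinshausen's basic procedure reports only 1:4. If the four unexamined $p$-values exceed $0.1$, then Focused BH reports nothing, and neither does BH on the leaves.

\section{The proof of Theorem~\ref{thm:main} (FDR control for \FOCAL)}\label{app:main}

The theorem rests on a bound for each node, which has the same form as Lemma~1 of \citet{dagger}.

\begin{lemma}\label{lem:key}
In each case of Theorem~\ref{thm:main}, $\E[V_a/R]\le\alpha\ell_a^0/L$ for every node $a$.
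\end{lemma}

Summing over the roots and applying \eqref{eq:conserve} to $V_a$ and to $\ell_a^0$ gives $\fdr\le\alpha L_0/L$. It therefore remains to prove Lemma~\ref{lem:key}, for which we need four tools. The first is known: see Lemma~3.2 of \citet{BR} for (a) and (b), and \citet{pfilter} for (c).

\begin{lemma}[super-uniformity]\label{lem:super}
Let $P_a$ be a null $p$-value, and let $f\ge0$ be nonincreasing.
\begin{itemize}
\item[(a)] If $P$ is positively dependent on $P_a$, then $\E[\One{P_a\le f(P)}/f(P)]\le1$.
\item[(b)] For any random variable $Y>0$, constant $c>0$ and reshaping function $\beta$, we have $\E[\One{P_a\le c\beta(Y)}/Y]\le c$.
\item[(c)] If $P$ is positively dependent and $Q$ is the Simes $p$-value of a set of its null coordinates, then $\E[\One{Q\le f(P)}/f(P)]\le1$.
\end{itemize}
\end{lemma}

The other three tools concern the sequential algorithm.

\begin{lemma}\label{lem:phi}
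The function $\varphi$ is nondecreasing, and $x-x^2\le\varphi(x)\le x-x^2/2$ on $[0,x_0]$. For $\alpha\le1/5$, each $\tau_a$ is nondecreasing, and
\begin{equation}\label{eq:sidak}
\tau_a(r)\le1-(1-\alpha r/L)^{\ell_a}\qquad(2\le r\le L).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le x<1/e$, let $T\in[0,1)$ solve $Te^{-T}=x$. Lagrange inversion \citep[see][]{lambert} gives
\[
e^{-T}=1-x-\sum_{v\ge2}\frac{(v-1)^{v-1}}{v!}x^v .
\]
The range $x\le x_0$ corresponds to $T\le1/2$. On this range $\varphi(x)=(1+2T)e^{-T}-1$, whose derivative in $T$ is $(1-2T)e^{-T}\ge0$. Thus $\varphi$ is nondecreasing, and $\varphi(x_0)=2e^{-1/2}-1>1/5$.

The ratio $\{x-\varphi(x)\}/x^2$ is a power series with positive coefficients. It therefore lies between its limit $1/2$ at zero and its value $4e-6\sqrt e<1$ at $x_0$. This gives the two bounds on $\varphi$.

For monotonicity of $\tau_a$, it suffices that $\varphi(2q)\ge q$ for $q\le1/5$. If $2q\le x_0$, then $\varphi(2q)\ge2q(1-2q)\ge q$. Otherwise $\varphi(2q)>1/5$.

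Finally, \eqref{eq:sidak} is an equality at leaves. We have $\varphi(x)\le x-x^2/2\le1-e^{-x}$ on $[0,x_0]$, and so $\varphi(x)\le1-e^{-x}$ for all $x\ge0$. Since $1-e^{-\ell t}\le1-(1-t)^\ell$ for $t\in[0,1]$, the bound also holds at internal nodes.
\end{proof}

\begin{lemma}[binomial comparison]\label{lem:binom}
Assume (D1), and fix $t\in[0,1]$ and constants $s_b\le1-(1-t)^{\ell_b}$. Define, from the leaves upward,
\[
W_a=\One{P_a\le s_a}\,\max\Big(1,\sum_{b\in\Child(a)}W_b\Big).
\]
This is the number of outer nodes obtained by testing $\Sub(a)$ top-down at the levels $s_b$. If $a$ is null and $B\sim\mathrm{Binomial}(\ell_a,t)$, then $\E f(W_a)\le\E f(B)$ for every nondecreasing convex $f$ on $\{0,1,\dots\}$. In particular,
\begin{equation}\label{eq:tail}
\Pr(W_a\ge v)\le(\ell_at)^v/v!\qquad(v\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We use induction from the leaves, where the claim follows from $\Pr(P_a\le s_a)\le t$. Let $a$ be an internal null node, and put $M=\sum_{b\in\Child(a)}W_b$. Each child $b$ is null, and the subtrees of its siblings lie in $\Out(b)$. Hence the $W_b$ are mutually independent. Replace them one at a time by independent $\mathrm{Binomial}(\ell_b,t)$ variables, conditioning on the other summands at each step. By the induction hypothesis, $\E f(M)\le\E f(B)$ for every nondecreasing convex $f$.

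Such an $f$ is a constant plus a nonnegative combination of the functions $(w-k)_+$ for $k=0,1,\dots$, so it suffices to treat these. For $k\ge1$, we have $(W_a-k)_+\le(M-k)_+$, and the claim follows. For $k=0$, write $W_a=\One{P_a\le s_a}+(W_a-1)_+$ to obtain
\[
\E W_a\le s_a+\E(B-1)_+\le\Pr(B\ge1)+\E(B-1)_+=\E B .
\]
This completes the induction.

The function $w\mapsto\binom wv$ has increments $\binom w{v-1}$, so it is nondecreasing and convex. Therefore $\Pr(W_a\ge v)\le\E\binom{W_a}{v}\le\E\binom Bv=\binom{\ell_a}{v}t^v$, which gives \eqref{eq:tail}.
\end{proof}

The next lemma is deterministic. It is a version for subtrees of the familiar leave-one-out argument; \citet{indbh} leave out neighborhoods of a dependency graph in a similar spirit.

\begin{lemma}[leaving out a branch]\label{lem:out}
For each node $a$ there are integers $g(1),\dots,g(\ell_a)$, which depend only on $(P_b)_{b\in\Out(a)}$ and satisfy $v\le g(v)\le L$, with the following property. Whenever sequential \FOCAL{} gives $R_a=v\ge1$,
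\[
R=g(v)\qquad\text{and}\qquad P_a\le\tau_a(g(1)).
\]
\end{lemma}

\begin{proof}
Regard $\Out(a)$ as a forest, keeping the thresholds $\tau_b$. Its roots are the original roots that it contains, together with the children of ancestors of $a$ that it contains. Let $\tilde S(r)$ and $B^\oplus$ be the analogues of $S(r)$ and $B^+$ in this forest. For closed $B\subseteq\Out(a)$, put
\[
\rho_v(B)=\max\{0\le r\le L: v+o(\tilde S(r)\cap B^\oplus)\ge r\},\qquad
\Psi_v(B)=\tilde S(\rho_v(B))\cap B^\oplus .
\]
This is a round of \FOCAL{} with $v$ discoveries granted in advance. Both maps are nondecreasing in $B$, so iterating $\Psi_v$ from $\varnothing$ reaches a fixed point $B_v$. Set $g(v)=\rho_v(B_v)$. This depends only on the $p$-values in $\Out(a)$, and it lies between $v$ and $L$.

In a closed set $A$ of the full forest, at most one ancestor of $a$ is an outer node, and none is if $a\in A$. Hence
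\begin{equation}\label{eq:split}
o(A)\le\max\{1,o(A\cap\Sub(a))\}+o(A\cap\Out(a)),\quad\text{with equality if }a\in A .
\end{equation}

\emph{Upper bounds.} Let $u\ge1$, and suppose that $o(A_j\cap\Sub(a))\le u$ for all $j\le k$. We claim that, for $j\le k$,
\begin{equation}\label{eq:claim}
o(A_j)\le g(u)\qquad\text{and}\qquad A_j\cap\Out(a)\subseteq B_u .
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and let $r=\rho(A_{j-1})=o(A_j)$. We have $A_{j-1}^+\cap\Out(a)\subseteq B_u^\oplus$ and $S(r)\cap\Out(a)\subseteq\tilde S(r)$, so
\[
A_j\cap\Out(a)\subseteq\tilde S(r)\cap B_u^\oplus .
\]
By \eqref{eq:split}, $r\le u+o(\tilde S(r)\cap B_u^\oplus)$, and hence $r\le\rho_u(B_u)=g(u)$. It follows that $A_j\cap\Out(a)\subseteq\tilde S(g(u))\cap B_u^\oplus=B_u$, which proves \eqref{eq:claim}.

Now suppose that $R_a=v\ge1$. Taking $u=v$ and $k$ the last round gives $R\le g(v)$. Next, let $k$ be the round in which $a$ is first rejected. No descendant of $a$ lies in $A_{k-1}^+$, so we may take $u=1$. This gives $P_a\le\tau_a(o(A_k))\le\tau_a(g(1))$.

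\emph{Lower bound.} Let $A=A_\infty=S(R)$ and $B=A\cap\Out(a)$. All ancestors of $a$ lie in $S(R)$. Therefore $B^\oplus=A^+\cap\Out(a)$, and $\tilde S(r)=S(r)\cap\Out(a)$ for every $r\ge R$. For $R<r\le L$, the set $S(r)\cap A^+$ contains $A$. The equality case of \eqref{eq:split} and the maximality of $R=\rho(A)$ then give
\[
v+o(\tilde S(r)\cap B^\oplus)\le o(S(r)\cap A^+)<r .
\]
Thus $\rho_v(B)\le R$ and $\Psi_v(B)\subseteq\tilde S(R)=B$. By monotonicity, every iterate of $\Psi_v$ from $\varnothing$ stays inside $B$. Hence $B_v\subseteq B$, and $g(v)=\rho_v(B_v)\le\rho_v(B)\le R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We argue from the leaves upward, in two cases.

\medskip\noindent
\emph{Case 1: $a$ is null.} All of $\Sub(a)$ is then null, so $V_a=R_a$ and $\ell_a^0=\ell_a$. With $q=\alpha\ell_a/L$, we must show that $\E[R_a/R]\le q$.

\smallskip\noindent
\emph{Setting (D1).} Condition on $(P_b)_{b\in\Out(a)}$. This fixes $g$ and does not change the law of the $p$-values in $\Sub(a)$. All probabilities in this part are conditional.

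Suppose first that $a$ is a leaf. By Lemma~\ref{lem:out}, $R_a/R\le\One{P_a\le qg(1)}/g(1)$, which has mean at most $q$. Suppose next that $g(1)=1$. Then $R_a/R\le\One{R_a\ge1}\le\One{P_a\le q}$, and the same bound follows.

In the remaining case, $a$ is internal and $g(1)\ge2$. Put
\[
x_v=q\,g(v),\qquad y=\min\{x_1,x_0\},\qquad p_v=\Pr(R_a=v).
\]
Lemma~\ref{lem:out} gives
\begin{equation}\label{eq:mass}
\sum_{v\ge1}p_v\le\Pr\{P_a\le\varphi(x_1)\}\le\varphi(y).
\end{equation}
Let $v\ge2$. If $R_a=v$, then $A_\infty=S(g(v))$ by \eqref{eq:facts}, so $W_a=v$ for the levels $s_b=\tau_b(g(v))$. Since $g(v)\ge2$, these levels satisfy \eqref{eq:sidak}. Lemma~\ref{lem:binom} with $t=\alpha g(v)/L$ now yields
\begin{equation}\label{eq:pv}
p_v\le x_v^v/v!\qquad(v\ge2).
\end{equation}
Using $R=g(R_a)$ and $1/x_1\le1/y$, and then \eqref{eq:mass} and \eqref{eq:pv}, we obtain
\begin{align*}
\frac1q\,\E\Big[\frac{R_a}{R}\Big]=\sum_{v\ge1}p_v\frac v{x_v}
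&\le\frac1y\sum_{v\ge1}p_v+\sum_{v\ge2}p_v\Big(\frac v{x_v}-\frac1y\Big)_+\\
&\le\frac{\varphi(y)}y+\sum_{v\ge2}\ \sup_{x>0}\ \frac{x^v}{v!}\Big(\frac vx-\frac1y\Big)_+ .
\end{align*}
The $v$th supremum is attained at $x=(v-1)y$ and equals $(v-1)^{v-1}y^{v-1}/v!$. By \eqref{eq:phi}, the right-hand side is exactly one. Averaging over the conditioning variables gives $\E[R_a/R]\le q$.

\smallskip\noindent
\emph{Setting (D2).} A certified set remains certified when $p$-values decrease. Therefore $\bar R=\max(R,1)$ is nonincreasing in the $p$-values. In the Simes case, it is a nonincreasing function of the leaf $p$-values. If $R_a>0$, then \eqref{eq:certP} and the monotonicity of $\gamma_a$ give $P_a\le q\gamma_a(v)\bar R$ for every $v\le\lceil R_a\rceil$. Hence
\[
\frac{R_a}R\le\sum_{v\ge1}\frac{\One{P_a\le q\gamma_a(v)\bar R}}{\bar R}.
\]
Apply Lemma~\ref{lem:super}(a) or (c) with $f=q\gamma_a(v)\bar R$. The $v$th term has mean at most $q\gamma_a(v)$, and it vanishes almost surely if $\gamma_a(v)=0$. These bounds sum to at most $q$.

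\smallskip\noindent
\emph{Setting (D3).} Let $Y=R/R_a$ if $R_a>0$, and $Y=1$ otherwise. By \eqref{eq:certA}, $R_a/R\le\One{P_a\le q\beta_a(Y)}/Y$, and Lemma~\ref{lem:super}(b) applies.

\smallskip\noindent
\emph{Setting (D4).} By \eqref{eq:certE}, $R_a/R\le qe_a$, which has mean at most $q$.

\medskip\noindent
\emph{Case 2: $a$ is non-null.} The indicator term in \eqref{eq:fill} vanishes for both $V_a$ and $\ell_a^0$. Applying the bound to the children of $a$, if any, gives
\[
\E\Big[\frac{V_a}R\Big]=\sum_{b\in\Child(a)}\frac{\E[V_b/R]}{|\Par(b)|}
\le\frac\alpha L\sum_{b\in\Child(a)}\frac{\ell_b^0}{|\Par(b)|}=\frac{\alpha\ell_a^0}{L}. \qedhere
\]
\end{proof}

\section{The proofs of Theorems~\ref{thm:limits} and~\ref{thm:power}}\label{app:other}

\subsection{Necessity of the three features}

\emph{Part (a).} Let every node be null, with independent uniform $p$-values, so that $\fdr=\Pr(R\ge1)$. Since $\sum_a\ell_a/L=D$,
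\[
1-\alpha\le\Pr(R=0)\le\prod_a(1-c\alpha\ell_a/L)_+\le e^{-c\alpha D},
\]
which gives the bound on $c$.

\medskip\noindent
\emph{A construction for (b) and (c).} Fix $x>0$ and an integer $m>x/\alpha$. Take $n$ independent copies of an entirely null tree with $m$ leaves. Add $s=\lceil xnm/(\alpha m-x)\rceil$ isolated non-null nodes with $p$-value zero. Then $L=nm+s$ and
\begin{equation}\label{eq:level}
\alpha sm/L\ge x .
\end{equation}
The sequential algorithm has $R\ge s$, so its final set contains $S(s)$. Suppose that a procedure has $R\ge s+\sum_{i=1}^nW^{(i)}$, for independent copies $W^{(i)}$ of a bounded variable $W\ge0$. At most $s$ discoveries are true, so $V/R\ge1-s/R$. By the law of large numbers and bounded convergence,
\begin{equation}\label{eq:lln}
\liminf_{n\to\infty}\fdr\ge\frac{\E W}{xm/(\alpha m-x)+\E W}.
\end{equation}

\medskip\noindent
\emph{Part (b).} Take $x$ with $\tilde\varphi(x)>1-e^{-x}$. Let each null tree be a root with $m$ leaf children, whose $p$-values $U_1,\dots,U_m$ are independent and uniform. Give the root the uniform $p$-value $Q=1-(1-\min_iU_i)^m$. Then (D1) holds.

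Let $M=|\{i:U_i\le x/m\}|$. By \eqref{eq:level}, for large $n$ the tree contributes at least $W=\One{Q\le\tilde\varphi(x)}\max(1,M)$ outer nodes. For large $m$ we have $1-(1-x/m)^m\le\tilde\varphi(x)$, so $M\ge1$ implies $Q\le\tilde\varphi(x)$. Consequently, as $m\to\infty$,
\[
\E W=\tilde\varphi(x)+\E(M-1)_+\ \longrightarrow\ \omega:=\tilde\varphi(x)+x-1+e^{-x}>x .
\]
The right-hand side of \eqref{eq:lln} tends to $\alpha\omega/(x+\alpha\omega)$. This exceeds $\alpha$ whenever $\alpha<1-x/\omega$. Taking $m$ and then $n$ large proves the claim.

\medskip\noindent
\emph{Part (c).} Take $x=0.3$. Let each null tree be complete and binary with $m=2^J$ leaves, and let all of its $p$-values equal one uniform variable $U$. The variables $U$ are independent across trees, so the $p$-values are positively dependent. In each tree, find the largest $j\in\{0,\dots,J\}$ with $U\le x\gamma(2^j)$, and select the $W=2^j$ nodes at depth $j+1$. If there is no such $j$, let $W=0$.

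Together with the isolated nodes, these selections form a certified set. Indeed, for $i\le j$, a node at depth $i+1$ has $R_a=2^{j-i}$. By \eqref{eq:level} and the monotonicity of $v\gamma(v)$, its level in \eqref{eq:certP} is at least $x2^{-i}\gamma(2^{j-i})\ge x\gamma(2^j)$. Hence $R\ge s+\sum_iW^{(i)}$. Moreover,
\[
\E W=x\Big\{\gamma(1)+\sum_{j=1}^J2^{j-1}\gamma(2^j)\Big\},
\]
which diverges as $J\to\infty$ by Cauchy's condensation test. The right-hand side of \eqref{eq:lln} therefore tends to one.

For sequential \FOCAL, Lemma~\ref{lem:phi} and \eqref{eq:level} give $\tau_a(s)\ge\varphi(x2^{-i})\ge0.7\,x2^{-i}$ at depth $i+1$. The nodes selected with $\gamma(v)=0.7/v$ thus lie in $S(s)$, and the same conclusion follows. \qed

\subsection{The Gaussian comparison}

At depth $j\ge2$, the mean of $Z_a$ is $\theta_j=\mu2^{(d-j)/2}$ in the left half and zero in the right half. At the root, it is $\theta_1/2\ge\mu/\sqrt2$.

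\medskip\noindent
\emph{Part (a).} Put $c=\varphi(\alpha/4)$ and $z=\Phi^{-1}(1-c)$. For $2\le j\le d$, let $G_j$ be the set of left-half nodes at depth $j$ whose own $p$-value and whose ancestors' $p$-values are all at most $c$. A given left-half node at depth $d$ fails to be in $G_d$ with probability at most
\[
\kappa(\mu)=\Phi(z-\mu/\sqrt2)+\sum_{k\ge0}\Phi(z-\mu2^{k/2}).
\]
This bound does not depend on $d$ or $D$, and it tends to zero as $\mu\to\infty$. There are $n_d/2$ such nodes. By Markov's inequality, $|G_d|\ge n_d/4$ with probability at least $1-2\kappa(\mu)$, which is at least $1-\epsilon$ for large $\mu$.

On this event, $|G_j|\ge n_j/4$ for $2\le j\le d$, because each node has two children. The root belongs to $A_1$, since $c\le\alpha$. We show by induction that $G_j\subseteq A_j$. The parents of the nodes in $G_j$ lie in $A_{j-1}$, so $G_j\subseteq A_{j-1}^+$. With $r=|G_j|$, each node of depth at most $j$ has $\alpha r\ell_a/L\ge\alpha/4$, and hence $\tau_a(r)\ge c$. Thus $G_j\subseteq S(r)\cap A_{j-1}^+$. It follows that $\rho(A_{j-1})\ge r$ and $G_j\subseteq A_j$.

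Each node of $G_d$ therefore has a discovery in its subtree. These discoveries are distinct, and they are true because they lie in the left half.

\medskip\noindent
\emph{Part (b).} Let $F_a$ be the distribution function of $P_a$. For $K>1$ and $\theta>0$, put
\[
\delta(K,\theta)=\Phi\{\theta/2-(\log K)/\theta\}.
\]
This is the probability under $N(\theta,1)$ that the likelihood ratio against $N(0,1)$ exceeds $K$, and it increases with $\theta$. Splitting on that event shows that, at depth $j$,
\[
F_a(t)\le Kt+\delta(K,\theta_j)\qquad(t\ge0).
\]

The $Z_a$ are jointly Gaussian with nonnegative covariances. Hence the uniform variables $F_a(P_a)=1-\Phi(Z_a-\E Z_a)$ are positively dependent on every coordinate. Also, $\bar R=\max(R_w,\epsilon n_d)$ is a nonincreasing function of these variables. Apply Lemma~\ref{lem:super}(a) to them with $f=F_a(\alpha w_a\bar R)$. Since $f/\bar R\le K\alpha w_a+\delta(K,\theta_j)/(\epsilon n_d)$, we obtain
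\begin{equation}\label{eq:node}
\E\Big[\frac{\One{P_a\le\alpha w_a\bar R}}{\bar R}\Big]\le K\alpha w_a+\frac{\delta(K,\theta_j)}{\epsilon n_d}.
\end{equation}

Let $\eta=\epsilon^2/5$. Choose $k\ge1$ so that
\[
2^{-k}\le\eta\qquad\text{and}\qquad\sum_{i>k}2^i\delta(1+\eta,\mu2^{-i/2})\le\eta .
\]
This is possible because the terms of the series decay doubly exponentially. Then choose $K_1>1$ with $2^{k+1}\delta(K_1,\mu2^{k/2})\le\eta$. Neither choice depends on $D$ or on the weights.

Each depth belongs to at most $2k$ of the windows $(d-k,d+k]$, $2\le d\le D$. Some window therefore has total weight at most $2k/(D-1)$, which is at most $\eta/K_1$ for large $D$. Fix the corresponding $d$, and split $\E[R_w/\bar R]$ according to the depth of the discoveries.
\begin{itemize}
\item At most $2^{-k}n_d$ non-redundant nodes have depth at most $d-k$. They contribute at most $\eta/\epsilon$.
\item The window contains fewer than $2^{k+1}n_d$ nodes, each with $\theta_j\le\mu2^{k/2}$. By \eqref{eq:node} with $K=K_1$, they contribute at most $\alpha\eta+\eta/\epsilon$.
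\item By \eqref{eq:node} with $K=1+\eta$, the deeper nodes contribute at most $\alpha(1+\eta)+\eta/\epsilon$.
\end{itemize}
Adding the three bounds gives
\[
\Pr(R_w\ge\epsilon n_d)\le\E[R_w/\bar R]\le\alpha+2\alpha\eta+3\eta/\epsilon\le\alpha+\epsilon ,
\]
as required. \qed

\end{document}
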